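\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
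\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generic freeness of local cohomology beyond finite supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian domain, $R$ a Noetherian $A$-algebra, $I\subset R$ an ideal and $M$ a finitely generated $R$-module. The modules $\HH^i_I(M)$ are known to be generically free over $A$ when $R/I$ is module-finite over $A$. We prove that the same holds when $R/I$ is of finite type with generic fiber of dimension at most one. This bound is optimal. For $R$ of finite type with regular generic fiber, we determine the ideals for which generic freeness holds for all modules. We also show that for such $R$ the modules $\HH^i_I(R)$ are generically flat for every $I$, in any characteristic, which answers a question of Cid-Ruiz and Smirnov.
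\end{abstract}

\maketitle

\section{Introduction}

One often computes with indeterminate coefficients, hoping that the outcome will survive when general values are substituted for them. For local cohomology this problem of specialization takes the following form.

Let $A$ be a Noetherian domain with fraction field $K$, and write $(-)_K=(-)\otimes_AK$. Let $R$ be a Noetherian $A$-algebra, $I\subset R$ an ideal and $M$ a finitely generated $R$-module. We say that $\HH^\bullet_I(M)$ is \emph{generically free} over $A$ if there is one element $0\ne a\in A$ such that, for all $i\geq 0$:
\begin{enumerate}[\rm (1)]
\item $\HH^i_I(M)_a$ is a free $A_a$-module;
\item the natural map $\HH^i_I(M)\otimes_AL\to \HH^i_I(M\otimes_AL)$ is an isomorphism for every $A_a$-module $L$.
\end{enumerate}
\emph{Generically flat} means the same with ``flat'' in place of ``free'' in (1). Taking for $L$ the residue field $k(\pp)$ of a prime $\pp\not\ni a$, one obtains the local cohomology of all general fibers from that of the family. Grothendieck's lemma on generic freeness does not apply, since local cohomology is seldom finitely generated.

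\medskip

The subject goes back to Hochster and Roberts \cite[Theorem 3.4]{HR76} and to Koll\'ar \cite{Kollar}. Smith \cite{Smith} proved generic freeness when $R/I$ is a finitely generated $A$-module. Chardin, Cid-Ruiz and Simis \cite[Theorem B]{CCS} treated graded modules over a positively graded polynomial ring, with $I$ the irrelevant ideal. They allowed reduced base rings, controlled each graded component and described an open set over which freeness holds. This was refined to a local freeness criterion in \cite{Cid}. Hochster and Yao \cite{HY} extended Smith's results to prime ideals $I$ of rings with no coefficient subring, by localizing near the generic point of $V(I)$.

In these results the support $V(I)$ is finite over the base, or is itself the base. Some restriction is needed: generic flatness fails in an example of Katzman \cite{Katzman}, where $V(I)$ has two-dimensional fibers (see \cite[Example 4.6]{CCS}, and \cite{BCS} for an example of geometric origin). Our main result settles the case in between.

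\begin{headthm}[Theorem \ref{thm_main}]\label{thmA}
Let $A$ be a Noetherian domain, $R$ a Noetherian $A$-algebra, $I\subset R$ an ideal and $M$ a finitely generated $R$-module. Assume that $R/I$ is a finitely generated $A$-algebra and that $\dim\,(M/IM)_K\le 1$. Then $\HH^\bullet_I(M)$ is generically free over $A$.
\end{headthm}

This contains Smith's theorem. It also extends the generic projectivity and base change statements of \cite[Theorem B]{CCS} to arbitrary gradings and to supports of relative dimension one (Corollary \ref{cor_special}). For $R$ of finite type it gives generic freeness for \emph{every} ideal as soon as $\dim M_K\le2$ (Corollary \ref{cor_surfaces}). Katzman's example shows that neither bound can be raised.

The next theorem shows that this example can be reproduced along any component of dimension and height at least two. For regular generic fibers there is no other obstruction.

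\begin{headthm}[Theorem \ref{thm_class}]\label{thmB}
Let $R$ be a finitely generated algebra over a Noetherian domain $A$, and let $I\subset R$ be an ideal. Consider the following conditions, where $\tau$ is an indeterminate.
\begin{enumerate}[\rm (a)]
\item Every minimal prime $\pp$ of $IR_K$ satisfies $\dim R_K/\pp\le1$ or $\hgt\pp\le1$.
\item For every Noetherian domain $A'\supset A$ and every finitely generated $R\otimes_AA'$-module $M$, $\HH^\bullet_I(M)$ is generically free over $A'$.
\item For every finitely generated $R[\tau]$-module $M$ there is $0\neq a\in A[\tau]$ such that $\HH^2_I(M)_a$ is torsion-free over $A[\tau]$.
\end{enumerate}
Then {\rm (b)} $\Rightarrow$ {\rm (c)} $\Rightarrow$ {\rm (a)}. If $R_K$ is regular, the three conditions are equivalent.
\end{headthm}

For arbitrary $I$ one has to restrict the module instead. Cid-Ruiz and Smirnov \cite[Theorem B]{CS} proved that $\HH^\bullet_I(R)$ is generically free when $R$ is smooth over $A$ and $A$ contains a field; in positive characteristic they require $A$ to be regular on a nonempty open set. Freeness can fail over $\ZZ$ \cite[Example 3.3]{BBLSZ}. They asked whether generic \emph{flatness} holds for smooth algebras over any Noetherian domain \cite[Question 1.1]{CS}, noting that the case $A=\ZZ$ follows from \cite{BBLSZ}. The answer is yes.

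\begin{headthm}[Theorem \ref{thm_flat}]\label{thmC}
Let $A$ be a Noetherian domain and $R$ a finitely generated $A$-algebra with $R_K$ regular. Then $\HH^\bullet_I(R)$ is generically flat over $A$ for every ideal $I\subset R$. It is generically free if, in addition, $A$ contains a field and $R_K$ is smooth over $K$.
\end{headthm}

The proof of Theorem \ref{thmA} begins as Smith's does, by completing along $I$ and dualizing. The duality, now taken over $A[t]$, is no longer exact. Its derived functor comes from the analytic branches that meet $V(I)$ in isolated points, as in the Hartshorne--Lichtenbaum vanishing theorem and in Hartshorne's study of one-dimensional supports \cite{Har70}. Two things have to be proved. One is that these branches are defined over some $A_a$, for which we use an argument in the style of Eisenstein's theorem on algebraic power series. The other is that the remaining branches contribute nothing over some $A_a$. Vanishing on each fiber is not enough for this, and the vanishing of a local cohomology module at a prime does not in general extend to a neighborhood \cite{BM}. We show that it does extend in the Hartshorne--Lichtenbaum range, over any Noetherian ring (Theorem \ref{thm_spread}).

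Sections \ref{sec_spread} and \ref{sec_formal} supply these two tools, and Section \ref{sec_main} proves Theorem \ref{thmA}. Section \ref{sec_higher} proves Theorem \ref{thmB}. Section \ref{sec_flat} proves Theorem \ref{thmC}, by combining \cite{CS} and \cite{BBLSZ} with a Frobenius argument that is uniform in the prime. Section \ref{sec_special} returns to specialization.

\section{Spreading out the vanishing of top local cohomology}\label{sec_spread}

In this section there is no base ring. We prove that Hartshorne--Lichtenbaum vanishing is an open condition, by cutting with a generic element of $I$ in the manner of the local Bertini theorems \cite{Flenner}.

\begin{setup}\label{setup_spread}
Let $R$ be a Noetherian ring and $I=(x_1,\ldots,x_r)$ an ideal. Let $u=u_1,\ldots,u_r$ be indeterminates and put $f=u_1x_1+\cdots+u_rx_r\in R[u]$. If $I$ contains a nonzerodivisor, then $f$ is a nonzerodivisor by McCoy's theorem. When $(R,\mm)$ is local we write $R(u)=R[u]_{\mm R[u]}$. This is a faithfully flat local extension of $R$ of the same dimension.
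\end{setup}

We use two classical theorems.
\begin{enumerate}[\rm (i)]
\item \emph{Hartshorne--Lichtenbaum vanishing} \cite[Theorem 8.2.1]{BS}. Let $(R,\mm)$ be local of dimension at most $d$, with $I\subset\mm$. Then $\HH^d_I(R)=0$ if and only if $\dim\widehat R/(I\widehat R+\pp)\ge1$ for every prime $\pp$ of $\widehat R$ with $\dim\widehat R/\pp=d$.
\item \emph{Grothendieck's connectedness theorem} \cite[XIII, 2.1]{SGA2}, \cite[Chapter 19]{BS}. If $T$ is a complete local domain of dimension at least $3$ and $g\in T$ is not a unit, then the punctured spectrum of $T/(g)$ is connected.
\end{enumerate}

\begin{lemma}\label{lem_bertini}
Under Setup \ref{setup_spread}, let $(R,\mm)$ be local of dimension at most $d$, where $d\ge3$. Assume that $I\subset\mm$ contains a nonzerodivisor and that $\HH^d_I(R)=0$. Then $\dim R(u)/(f)\le d-1$ and $\HH^{d-1}_I\big(R(u)/(f)\big)=0$.
\end{lemma}

\begin{proof}
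The first claim holds because $f$ is a nonzerodivisor. For the second we may assume that $R$ is complete, by faithful flatness.

\smallskip
{\sc Step 1.} We reduce to a normal domain. By the first claim, the functor
$$\Phi(L)=\HH^{d-1}_I\big(L\otimes_RR(u)/(f)\big)$$
is right exact on finitely generated $R$-modules. It is therefore enough to show that $\Phi(R/\pp)=0$ for every prime $\pp$. This is clear if $\pp\supset I$. It is also clear if $\pp\not\supset I$ and $\dim R/\pp<d$, since then $\dim\,(R/\pp)(u)/(f)\le d-2$. In particular $\Phi$ kills all modules of dimension less than $d$.

Now let $\pp\not\supset I$ and $\dim R/\pp=d$. By (i) we have $\dim R/(\pp+I)\ge1$. The normalization $R'$ of $R/\pp$ is a complete local domain, finite over $R$. A nonzero $R$-linear map $R'\to R/\pp$ has cokernel of dimension less than $d$, so it suffices to prove $\Phi(R')=0$. As $R'\otimes_RR(u)=R'(u)$, we may assume that $R$ is a complete normal domain of dimension $d$, with $I\ne0$ and $\dim R/I\ge1$.

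\smallskip
{\sc Step 2.} The ring $R(u)$ is excellent and normal, so its completion $T$ is a domain of dimension $d$. Put $C=T/(f)$, which has dimension $d-1$ and is the completion of the excellent ring $R(u)/(f)$. For each $j$ the ring $(R(u)/(f))_{x_j}$ is a localization of a polynomial ring over $R_{x_j}$, hence is normal. So $C_{x_j}$ is normal as well. Consequently, distinct irreducible components of $\Spec C$ meet only inside $V(IC)$.

Suppose that some component $Y$ meets $V(IC)$ only at the closed point. Then $Y$ cuts out a nonempty open and closed subset of the punctured spectrum, so $Y=\Spec C$ by (ii). This gives $\dim C/IC=0$, whereas $C/IC=T/IT$ has dimension $\dim R/I\geq 1$. Thus there is no such component, and $\HH^{d-1}_I(C)=0$ by (i).
\end{proof}

\begin{theorem}\label{thm_spread}
Let $R$ be a Noetherian ring, $I$ an ideal, $\qq$ a prime ideal and $d\ge1$ an integer. If $\dim R_\qq\le d$ and $\HH^d_I(R)_\qq=0$, then there is $s\in R\setminus\qq$ such that $\HH^i_I(R)_s=0$ for all $i\ge d$.
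\end{theorem}

\begin{proof}
If $\qq$ does not contain $I+\Gamma_I(R)$, take for $s$ an element of $I$ or of $\Gamma_I(R)$ outside $\qq$. Otherwise replace $R$ by $R/\Gamma_I(R)$, which does not change $\HH^i_I(R)$ for $i\ge1$. Now $I\subset\qq$ contains a nonzerodivisor. We induct on $d$.

The case $d=1$ can no longer occur: $IR_\qq$ would be primary to the maximal ideal of a one-dimensional local ring, and $\HH^1_I(R_\qq)$ would be nonzero.

Let $d=2$ and $U=\Spec R\setminus V(I)$. Since $\HH^i_I(R_\qq)=0$ for $i\ge2$, the same holds for every $R_\qq$-module. By Serre's criterion, $U\times_RR_\qq$ is affine. By passage to the limit \cite[8.10.5]{EGA}, $U\cap D(s)$ is affine for some $s\notin\qq$. Then $\HH^i_I(R)_s=\HH^{i-1}(U\cap D(s),\mathcal O)=0$ for $i\geq 2$. (For a related result in cohomological dimension two, see \cite{HKM}.)

Let $d\ge3$. By Lemma \ref{lem_bertini}, the induction hypothesis applies to the ring $R[u]/(f)$, the prime $\qq R[u]/(f)$ and the integer $d-1$. So there is $\sigma\in R[u]\setminus\qq R[u]$ with $\HH^{i-1}_I(R[u]/(f))_\sigma=0$ for all $i\ge d$. By the long exact sequence, $f$ acts injectively on $\HH^i_I(R[u])_\sigma$ for $i\ge d$. It also acts locally nilpotently, because $f\in IR[u]$. Hence
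$$\HH^i_I(R)\otimes_RR[u]_\sigma=0\qquad\text{for } i\ge d.$$
Let $s\notin\qq$ be a coefficient of $\sigma$. Then $R_s\to R_s[u]_\sigma$ is faithfully flat, and the result follows.
\end{proof}

\section{Modules on a formal neighborhood of the affine line}\label{sec_formal}

Here we separate a module over $A[t][[x_1,\ldots,x_r]]$ into a part whose support contains the $t$-axis and a part whose support meets it in finitely many points. The point is to do so after inverting a single element of $A$.

\begin{remark}\label{rem_tools}
The following standard facts are used from now on. Let $D$ be a Noetherian domain.
\begin{enumerate}[\rm (i)]
\item If $G$ is a finitely generated graded module over a finitely generated graded $D$-algebra, then all components of $G$ become free after inverting one nonzero element of $D$ (see \cite[Theorem 3.5]{CCS}).
\item Let $R$ be a finitely generated $D$-algebra, $R'$ a finitely generated $R$-algebra, $M'$ a finitely generated $R'$-module and $M\subset M'$ a finitely generated $R$-submodule. Then $M'/M$ becomes free after inverting one nonzero element of $D$ \cite[Lemma 8.1]{HR74}.
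\item The cohomology of a bounded complex of flat modules commutes with all tensor products if it is itself flat. Applied to the \v Cech complex, this shows that the base change condition (2) holds whenever $M_a$ and all the $\HH^i_I(M)_a$ are flat over $A_a$.
\end{enumerate}
\end{remark}

\begin{setup}\label{setup_formal}
Let $A$ be a Noetherian domain whose fraction field $K$ is infinite. Put
$$B=A[t],\qquad S=B[[x_1,\ldots,x_r]],\qquad I=(x_1,\ldots,x_r)S,\qquad \wt S=K[t][[x_1,\ldots,x_r]].$$
For a finitely generated $S$-module $N$, put $\wt N=N\otimes_S\wt S$; this is the $I$-adic completion of $N_K$. The ring $\wt S$ is flat over $S$. It is a regular UFD \cite[Theorem 20.8]{Mat}, and all its maximal ideals contain $I$ and have height $r+1$.

To \emph{shrink} means to replace $A$, $S$ and $N$ by $A_a$, $A_a[t][[x]]$ and $N\otimes_SA_a[t][[x]]$ for some $0\ne a\in A$. This is a flat base change. It leaves $\wt N$ unchanged and replaces $N/I^nN$ by $(N/I^nN)_a$.
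\end{setup}

\begin{remark}\label{rem_shrink}
Let $N$ be a finitely generated $S$-module.
\begin{enumerate}[\rm (i)]
\item If $\wt N=0$, then $N=0$ after shrinking. Indeed, $N/IN$ is then killed by a nonzero element of $A$, and Nakayama's lemma applies.
\item After shrinking, all $N/I^nN$ are free over $A$, by Remark \ref{rem_tools}(i) applied to $\gr_I(N)$. Then $N$ is flat over $A$, because $I$ lies in the Jacobson radical of $S$ \cite[Tag 0523]{Stacks}.
\end{enumerate}
\end{remark}

\begin{definition}
A prime $\PP$ of $\wt S$ is \emph{horizontal} if $\PP\subset I\wt S$, and \emph{vertical} otherwise. Since $\wt S/I\wt S=K[t]$, it is vertical exactly when $\dim\wt S/(\PP+I\wt S)=0$. An element of $\wt S$ is \emph{monic} if it is a monic polynomial in $t$ with coefficients in $K[[x]]$.
\end{definition}

A monic element lies in no horizontal prime. If $w$ is monic of degree $m$, then $\wt S/(w)$ is free over $K[[x]]$ with basis $1,t,\ldots,t^{m-1}$.

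Every $q\in\wt S\setminus I\wt S$ is a unit times a monic element. To see this, let $m=\deg q(t,0)$. By completeness, $1,\ldots,t^{m-1}$ generate $\wt S/(q)$ over $K[[x]]$. So $q$ divides a monic element of degree $m$. The cofactor is a nonzero constant modulo $I$, hence a unit.

The first lemma is a version of Eisenstein's theorem, with the usual proof by Newton approximation.

\begin{lemma}\label{lem_eisenstein}
Under Setup \ref{setup_formal}, let $0\neq F\in S$. Suppose that $F=wh$ in $\wt S$, where $w$ is monic and has no prime factor in common with $h$. Then $w\in A_a[[x]][t]$ for some $0\ne a\in A$.
\end{lemma}

\begin{proof}
Let $m=\deg w$, which we may assume positive. Take indeterminates $c=(c_0,\ldots,c_{m-1})$ and put $W_c=t^m+\sum_jc_jt^j$. Dividing each coefficient of $F\in A[t][[x]]$ by $W_c$ gives
$$F=W_cH_c+\sum_{j=0}^{m-1}\Phi_j(c)\,t^j,\qquad H_c\in A[c,t][[x]],\quad\Phi_j\in A[c][[x]].$$
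Any element of $K[[x]]^m$ can be substituted for $c$. Write $w=W_\gamma$ with $\gamma\in K[[x]]^m$. Then $\Phi(\gamma)=0$ and $H_\gamma=h$.

Let $J(c)$ be the Jacobian matrix of $\Phi$ with respect to $c$. Differentiating the displayed identity shows that $J(\gamma)$ is the matrix of multiplication by $-h$ on $\wt S/(w)$. This map is injective, so $\rho=\det J(\gamma)\neq0$. Let $\rho_e$ be the initial form of $\rho$, of degree $e$.

Write $\gamma=\sum_n\gamma_n$ with $\gamma_n$ homogeneous of degree $n$ in $x$. Choose $a\neq 0$ so that $\gamma_0,\ldots,\gamma_e$ and $\rho_e$ have coefficients in $A_a$, and the leading coefficient of $\rho_e$ in some monomial order is a unit of $A_a$. We show by induction that every $\gamma_n$ has coefficients in $A_a$.

Let $n>e$ and $\beta=\gamma_0+\cdots+\gamma_{n-1}\in A_a[x]^m$. Taylor's formula gives
$$0=\Phi(\gamma)\equiv\Phi(\beta)+J(\beta)(\gamma-\beta)\pmod{(x)^{2n}}.$$
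Since $\det J(\beta)\equiv\rho$ modulo $(x)^n$, the initial form of $\det J(\beta)$ is $\rho_e$. Multiply by the adjugate of $J(\beta)$ and take components of degree $n+e<2n$. We get
$$\rho_e\,\gamma_n=-\big[\adj J(\beta)\cdot\Phi(\beta)\big]_{n+e}\in A_a[x]^m.$$
As $\rho_e$ acts injectively on $(K/A_a)[x]$, it follows that $\gamma_n\in A_a[x]^m$.
\end{proof}

The next two lemmas reduce questions about modules to questions about hypersurfaces.

\begin{lemma}\label{lem_filtration}
Every finitely generated $S$-module $N$ has a finite filtration with factors $N_0,\ldots,N_{r+1}$ such that the associated primes of $\wt N_c$ are exactly the associated primes of $\wt N$ of height $c$.
\end{lemma}

\begin{proof}
For $0\le c\le r+2$, let $\aaa_c=\prod_{i=c}^{r+1}\Ann_S\Ext^i_S(N,S)$. Annihilators and $\Ext$ commute with the flat map $S\to\wt S$, and $\wt S$ is regular. Hence every prime containing $\aaa_c\wt S$ has height at least $c$, and every associated prime of $\wt N$ of height at least $c$ contains $\aaa_c\wt S$. So $\Gamma_{\aaa_c}(N)\otimes_S\wt S=\Gamma_{\aaa_c}(\wt N)$ is the largest submodule of $\wt N$ supported in codimension at least $c$. Shrink so that $\Gamma_{\aaa_0}(N)=N$, or simply use $N$ in place of $\Gamma_{\aaa_0}(N)$, and take $N_c=\Gamma_{\aaa_c}(N)/\Gamma_{\aaa_{c+1}}(N)$.
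\end{proof}

\begin{lemma}\label{lem_projection}
Let $N$ be a finitely generated $S$-module such that $\wt N\neq0$ and $\dim\wt S/\PP=d$ for all associated primes $\PP$ of $\wt N$. After shrinking, there are linear forms $y_1,\ldots,y_d\in A[x]$ with the following properties. Here $S_0=B[[Y_1,\ldots,Y_d]]$ acts on $N$ through $Y_j\mapsto y_j$.
\begin{enumerate}[\rm (i)]
\item $N$ is finitely generated over $S_0$, its $(Y)$-adic and $I$-adic topologies agree, and $N\otimes_{S_0}\wt S_0=\wt N$.
\item There is $0\ne F\in S_0$ with $FN=0$ whose prime factors in $\wt S_0$ generate exactly the associated primes of $\wt N$ over $\wt S_0$.
\item These primes are the contractions of the associated primes $\PP$ of $\wt N$ over $\wt S$, and the contraction of $\PP$ is vertical if and only if $\PP$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graded $K[t][x]$-module $\gr_I(N)_K=\gr_I(\wt N)$ has dimension at most $d$ \cite[Theorem 4.5.6]{BH}. Its support in $\mathbb P^{r-1}_{K[t]}$ is therefore a $K$-scheme of finite type and dimension at most $d-1$. Since $K$ is infinite, there are linear forms $y_1,\ldots,y_d\in A[x]$ with no common zero on it. So $\gr_I(N)/(y)\gr_I(N)$ vanishes in some degree $n\geq1$ after tensoring with $K$, and hence after shrinking. This says that $I^nN\subset(y)I^{n-1}N+I^{n+1}N$, and Nakayama's lemma gives $I^nN\subset(y)N$.

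Thus the two topologies agree and $N/(y)N$ is finitely generated over $B$. By completeness $N$ is finitely generated over $S_0$. Both $N\otimes_{S_0}\wt S_0$ and $\wt N$ are the completion of $N_K$.

(iii) The associated primes over $\wt S_0$ are the contractions $\pp$ of the primes $\PP$, as for any map of Noetherian rings. The ring $\wt S/\PP$ embeds in $\wt N$, so it is a finite extension of $\wt S_0/\pp$. Therefore $\dim\wt S_0/\pp=d$, that is, $\hgt\pp=1$. For the same reason,
$$\dim\wt S_0/(\pp+(Y))=\dim\wt S/(\PP+(y))=\dim\wt S/(\PP+I\wt S),$$
where the second equality holds because $I^n\wt N\subset(y)\wt N$.

(ii) Let $\aaa=\Ann_{S_0}N$. Then $\aaa\wt S_0$ is the annihilator of $\wt N$. By the above it is unmixed of height one, so it is a nonzero principal ideal of the UFD $\wt S_0$. Hence $(\aaa/(Y)\aaa)_K\simeq K[t]$, and we can choose $F\in\aaa$ that maps to a generator. By Nakayama's lemma, $F$ generates $\aaa\wt S_0$.
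\end{proof}

We can now carry out the separation announced above.

\begin{proposition}\label{prop_split}
Under Setup \ref{setup_formal}, let $N$ be a finitely generated $S$-module. After shrinking, there is an exact sequence
$$0\to N'\to N\to N''\to0$$
of $S$-modules such that $N'/IN'$ is finitely generated over $A$ and all associated primes of $\wt{N''}$ are horizontal.
\end{proposition}

\begin{proof}
We claim that, after shrinking, some monic $w\in A[[x]][t]$ lies in every vertical associated prime of $\wt N$. By Lemma \ref{lem_filtration}, and since a product of monic elements is monic, it suffices to prove this when Lemma \ref{lem_projection} applies.

Factor the element $F$ of that lemma as $F=w_0h$ in $\wt S_0$, where $w_0$ is monic and all prime factors of $h$ are horizontal. By Lemma \ref{lem_eisenstein}, $w_0\in A[[Y]][t]$ after shrinking. It lies in every vertical prime factor ideal of $F$, so its image $w$ in $A[[x]][t]$ proves the claim.

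Take $N'=\Gamma_{(w)}(N)$. It is killed by a power of $w$, so $N'/IN'$ is finitely generated over $A$. The associated primes of $\wt{N''}=\wt N/\Gamma_{(w)}(\wt N)$ are those of $\wt N$ that do not contain $w$, and these are horizontal.
\end{proof}

\section{Generic freeness in relative dimension one}\label{sec_main}

Keep Setup \ref{setup_formal}. We first study duality with values in
$$E=\HH^r_I(S)\simeq\varinjlim_n\Hom_B(S/I^n,B),$$
and then deduce the main theorem. For a finitely generated $S$-module $N$, put $\DD^p(N)=\Ext^p_S(N,E)$.

\begin{lemma}\label{lem_D}
There are isomorphisms $\DD^p(N)\simeq\varinjlim_n\Ext^p_B(N/I^nN,B)$. In particular:
\begin{enumerate}[\rm (i)]
\item the $B$-module $\DD^p(N)$ depends only on $N$ as a topological $B$-module;
\item shrinking replaces $\DD^p(N)$ by $\DD^p(N)_a$;
\item after shrinking, $\DD^p(N)=0$ for $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
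The functor $Q\mapsto\varinjlim\Hom_B(S/I^n,Q)=\Gamma_I\Hom_B(S,Q)$ on $B$-modules is exact, because each $S/I^n$ is $B$-free. It takes injective $B$-modules to injective $S$-modules. So it takes an injective resolution $Q^\bullet$ of $B$ to one of $E$. Applying $\Hom_S(N,-)$ to the latter gives $\varinjlim\Hom_B(N/I^nN,Q^\bullet)$. This proves the formula, and with it (i) and (ii).

A $B$-module $L$ that is free over $A$ has the $B$-free resolution
\begin{equation}\label{eq_char}
0\to B\otimes_AL\xrightarrow{\ t\otimes1-1\otimes t\ }B\otimes_AL\to L\to0 .
\end{equation}
So (iii) follows from Remark \ref{rem_shrink}(ii).
\end{proof}

\begin{lemma}\label{lem_finite}
Let $J\supset I$ be an ideal of $S$ such that $N/JN$ is finitely generated over $A$. After shrinking, $\varinjlim\Hom_B(N/J^nN,B)=0$ and $\varinjlim\Ext^1_B(N/J^nN,B)$ is free over $A$.
\end{lemma}

\begin{proof}
By Remark \ref{rem_tools}(i) we may assume that all $J^nN/J^{n+1}N$ are free of finite rank over $A$. If a $B$-module $L$ is free of finite rank over $A$, then \eqref{eq_char} gives $\Hom_B(L,B)=0$ and a natural isomorphism $\Ext^1_B(L,B)\simeq\Hom_A(L,A)$. The second limit is thus the union of the modules $\Hom_A(N/J^nN,A)$, an ascending chain with free successive quotients.
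\end{proof}

\begin{proposition}\label{prop_D}
Let $N$ be a finitely generated $S$-module. After shrinking, $\DD^0(N)$ and $\DD^1(N)$ are free over $A$.
\end{proposition}

\begin{proof}
In the first two steps we assume that all associated primes of $\wt N$ are horizontal.

\smallskip
{\sc Step 1.} \emph{After shrinking, $\DD^1(N)=0$.}

By Lemma \ref{lem_filtration} and Remark \ref{rem_shrink}(i), we may assume that Lemma \ref{lem_projection} applies. Here $d\ge1$, since the primes are horizontal. By Lemma \ref{lem_D}(i) we may replace $S$ by $S_0$. So $r=d$, and $N$ is a module over $R=S/(F)$. The minimal primes of $F\wt S$ are horizontal, and they are the associated primes of $\wt N$. Note that
$$\DD^1(R)=E/FE=\HH^d_I(R).$$

We first check that $\HH^d_I(\wt R)=0$. Let $C$ be the completion of $\wt R$ at a maximal ideal; it has dimension $d$. Suppose that $\dim C/(\pp+IC)=0$ for a minimal prime $\pp$ of $C$. Then $C/(\pp+IC)$ is finite dimensional over $K$, so $C/\pp$ is a finite $K[[x]]$-module. Hence $\pp$ contains a monic element. But by flatness $\pp$ lies over a minimal prime of $F\wt S$, which is horizontal. This is a contradiction, and Hartshorne--Lichtenbaum vanishing applies.

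Thus $\HH^d_I(R)_K=\HH^d_I(\wt R)=0$. Let $\mathfrak b$ be the ideal of all $s\in R$ with $\HH^d_I(R)_s=0$; it contains $I$. Let $\qq\supset I$ be a prime of $S$ that contains $F$ and satisfies $\qq\cap A=0$. Then $S_\qq/IS_\qq$ is a localization of $K[t]$, so $\dim S_\qq\le d+1$ and $\dim R_\qq\le d$. By Theorem \ref{thm_spread}, $\mathfrak b\not\subset\qq R$. It follows that $\mathfrak bR_K=R_K$, so $\mathfrak b$ contains the image of a nonzero element of $A$. After shrinking, $\DD^1(R)=0$.

Finally, let $\varphi:N\to R^m$ be given by a set of generators of $\Hom_R(N,R)$. They also generate $\Hom_{\wt R}(\wt N,\wt R)$. The localization of $\wt R$ at an associated prime of $\wt N$ is an Artinian Gorenstein ring, over which every finitely generated module embeds in a free one. So $\wt\varphi$ is injective at each such prime, and hence is injective. After shrinking, $\varphi$ is injective and $\DD^2(\Coker\varphi)=0$. Then $\DD^1(N)$ is a quotient of $\DD^1(R)^m=0$.

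\smallskip
{\sc Step 2.} \emph{After shrinking, $\DD^0(N)$ is free over $A$.}

By Remark \ref{rem_tools}(i), applied over $B$, there is $0\ne g\in B$ such that all $(I^nN/I^{n+1}N)_g$ are free over $B_g$. After shrinking we may take $g$ to be a monic polynomial. Put $J=I+gS$. The sequence $0\to B\to B_g\to B_g/B\to0$ and Step 1 give an exact sequence
$$0\to\DD^0(N)\to X\to X'\to\DD^1(N)=0,$$
where $X=\varinjlim\Hom_B(N/I^nN,B_g)$ and $X'=\varinjlim\Hom_B(N/I^nN,B_g/B)$.

The module $X$ is free over $B_g$, being the union of a chain with free successive quotients. The ring $B_g$ is free over $A$ because $g$ is monic. So $X$ is free over $A$. Every map from $N/I^nN$ to $B_g/B$ is killed by a power of $g$, whence
$$X'=\varinjlim\Hom_B(N/J^nN,B_g/B)\simeq\varinjlim\Ext^1_B(N/J^nN,B).$$
By Lemma \ref{lem_finite}, $X'$ is free over $A$ after shrinking.

The sequence therefore splits, and $\DD^0(N)$ is projective over $A$. As a torsion-free $A[t]$-module, it is either zero or of infinite rank over $A$. Over a Noetherian domain, a projective module that is not finitely generated is free \cite[Corollary 4.5]{Bass}.

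\smallskip
{\sc Step 3.} For arbitrary $N$, take $0\to N'\to N\to N''\to0$ as in Proposition \ref{prop_split}. Shrink further. By Lemma \ref{lem_finite} with $J=I$, we have $\DD^0(N')=0$ and $\DD^1(N')$ is free. By Steps 1 and 2 and Lemma \ref{lem_D}(iii), $\DD^0(N'')$ is free and $\DD^1(N'')=\DD^2(N'')=0$. The long exact sequence now gives $\DD^0(N)\simeq\DD^0(N'')$ and $\DD^1(N)\simeq\DD^1(N')$.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{thm_main}
Let $A$ be a Noetherian domain, $R$ a Noetherian $A$-algebra, $I\subset R$ an ideal and $M$ a finitely generated $R$-module. Assume that $R/I$ is a finitely generated $A$-algebra and that $\dim\,(M/IM)_K\le1$. Then $\HH^\bullet_I(M)$ is generically free over $A$.
\end{theorem}

\begin{proof}
If $K$ is finite, then $A=K$ and there is nothing to prove. So let $K$ be infinite.

\smallskip
{\sc Step 1.} We reduce to Setup \ref{setup_formal}. Replacing $R$ by $R/\Ann M$, we may assume that $\dim\,(R/I)_K\le1$. By Noether normalization, after inverting a nonzero element of $A$ there is an $A$-algebra map $B=A[t]\to R$ that makes $R/I$ a finite $B$-module. Send $x_1,\ldots,x_r$ to generators of $I$. Then the $I$-adic completions $\widehat R$ and $N=\widehat M$ are finitely generated modules over $S=B[[x]]$.

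For any $A$-module $L$, flat base change along $R\to\widehat R$ identifies $\HH^i_I(M\otimes_AL)$ with $\HH^i_{(x)}(N\otimes_AL)$, naturally in $L$. Likewise, shrinking does not change these modules when $L$ is an $A_a$-module. By Remark \ref{rem_shrink}(ii) we may assume that $N$ is flat over $A$. By Remark \ref{rem_tools}(iii), it remains to show that each $\HH^i_{(x)}(N)$ is free after shrinking.

\smallskip
{\sc Step 2.} The $S$-module $N$ has finite projective dimension. Indeed, let $\nn$ be a maximal ideal of $S$ and $\pp=\nn\cap A$. In the local ring $S_\nn\otimes_Ak(\pp)$ the sequence $x$ is regular, and the quotient is a localization of $k(\pp)[t]$. So this ring is regular of dimension at most $r+1$. Since $S$ and $N$ are flat over $A$, a minimal free resolution of $N_\nn$ remains one after tensoring with $k(\pp)$. It thus has length at most $r+1$.

Let $P_\bullet$ be a finite resolution of $N$ by finitely generated projective $S$-modules. As $E$ is the only nonzero local cohomology module of $S$,
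$$\HH^i_{(x)}(N)\simeq\HH_{r-i}(P_\bullet\otimes_SE)\simeq\HH_{r-i}\big(\Hom_S(\Hom_S(P_\bullet,S),E)\big).$$
With $N^q=\Ext^q_S(N,S)$, we obtain a spectral sequence $\DD^p(N^q)\Rightarrow\HH^{r+p-q}_{(x)}(N)$. Only finitely many $N^q$ are nonzero. After shrinking, Lemma \ref{lem_D}(iii) leaves only the columns $p=0,1$, and we get exact sequences
$$0\to\DD^1(N^{r-i+1})\to\HH^i_{(x)}(N)\to\DD^0(N^{r-i})\to0 .$$
By Proposition \ref{prop_D} the outer terms are free over $A$ after a last shrinking. So the middle terms are free too.
\end{proof}

\begin{corollary}\label{cor_surfaces}
Let $R$ be a finitely generated algebra over a Noetherian domain $A$, and let $M$ be a finitely generated $R$-module with $\dim M_K\le2$. Then $\HH^\bullet_I(M)$ is generically free over $A$ for every ideal $I\subset R$.
\end{corollary}

\begin{proof}
Put $\overline M=M/\Gamma_I(M)$. The ideal $I$ contains a nonzerodivisor on $\overline M$, so $\dim\,(\overline M/I\overline M)_K\le1$. Theorem \ref{thm_main} handles $\HH^i_I(M)=\HH^i_I(\overline M)$ for $i\ge1$. The modules $M$ and $\Gamma_I(M)$ are finitely generated over $R$, so they become free after inverting a nonzero element of $A$. Base change follows from Remark \ref{rem_tools}(iii).
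\end{proof}

\section{Supports of higher dimension}\label{sec_higher}

This section determines how far Theorem \ref{thm_main} can be extended. The obstruction is Katzman's example \cite{Katzman}. We recall the computation, since we need to know where the torsion is supported.

\begin{lemma}[Katzman]\label{lem_katzman}
Let $K$ be a field. Put $T=K[\tau][u,v,x,y]$ and
$$F=x^2v^2-(1+\tau)xyuv+\tau y^2u^2,\qquad \phi_n=1+\tau+\cdots+\tau^n.$$
For each $n\ge1$ there is $\eta_n\in\HH^2_{(u,v)}(T/(F))$ with $\phi_n\in\Ann_T\eta_n\subset(\phi_n,u,v,x,y)$.
\end{lemma}

\begin{proof}
Give $x,y,u,v$ the degrees $(1,0,1)$, $(1,0,0)$, $(0,1,1)$, $(0,1,0)$, so that $F$ has degree $(2,2,2)$. The module in question is the cokernel of $F$ on $\HH^2_{(u,v)}(T)$. The components of the latter in degrees $(n+1,-n-1,0)$ and $(n-1,-n-3,-2)$ have $K[\tau]$-bases
$$e_j=\frac{x^jy^{n+1-j}}{u^jv^{n+1-j}}\qquad\text{and}\qquad f_j=\frac{x^{j-1}y^{n-j}}{u^{j+1}v^{n+2-j}}\qquad(1\le j\le n),$$
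respectively. One has $Ff_j=e_{j+1}-(1+\tau)e_j+\tau e_{j-1}$, where $e_0=e_{n+1}=0$. In the cokernel these relations read $e_j=\phi_{j-1}e_1$ for $2\le j\le n$ and $\phi_ne_1=0$. So the class $\eta_n$ of $e_1$ has annihilator $(\phi_n)$ in $K[\tau]$. Its annihilator in $T$ is homogeneous, and the claim follows.
\end{proof}

\begin{theorem}\label{thm_class}
For the conditions of Theorem \ref{thmB}, one has {\rm (b)} $\Rightarrow$ {\rm (c)} $\Rightarrow$ {\rm (a)}. If $R_K$ is regular, then also {\rm (a)} $\Rightarrow$ {\rm (b)}.
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (c) is clear.

\smallskip
(c) $\Rightarrow$ (a). Suppose that a minimal prime $\pp$ of $IR_K$ has $e=\dim R_K/\pp\ge2$ and $\hgt\pp\ge2$. Choose a prime $\qq\subset\pp$ with $\hgt(\pp/\qq)=2$. Let $R'$ be the normalization of $R_K/\qq$, and let $\pp'$ be a prime of $R'$ over $\pp$. Then $\pp'$ is minimal over $IR'$, it has height two, and $\dim R'/\pp'=e$. The ring $R'_{\pp'}$ is normal of dimension two, hence Cohen--Macaulay.

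Choose $u,v\in\pp'$ forming a system of parameters of $R'_{\pp'}$. On some open neighborhood of $\pp'$, the ring $R'$ is Cohen--Macaulay and $V(IR')=V(u,v)=V(\pp')$. Pick a maximal ideal $\nn\supset\pp'$ in this neighborhood. Complete $u,v$ to a system of parameters $u,v,x,y,z_3,\ldots,z_e$ of $R'_\nn$ by elements of $R'$. Then $\Lambda=R'_\nn/(z_3,\ldots,z_e)$ is Cohen--Macaulay with parameters $u,v,x,y$. So it is flat over the polynomial ring $K[u,v,x,y]$, and $\Lambda[\tau]$ is flat over the ring $T$ of Lemma \ref{lem_katzman}.

Choose a finitely generated $R[\tau]$-module $M$ with $M_K=R'[\tau]/(z_3,\ldots,z_e,F)$. Then
$$\HH^2_I(M)_K\otimes_{R'}R'_\nn\simeq\HH^2_{(u,v)}(T/(F))\otimes_T\Lambda[\tau].$$
By flatness, the annihilator of $\eta_n\otimes1$ contains $\phi_n$ and lies in $(\phi_n)+\nn\Lambda[\tau]$.

Let $0\ne a\in A[\tau]$. The polynomials $\phi_n$ with $n+1$ prime are pairwise coprime in $K[\tau]$, so one of them is coprime to $a$. For that $n$, no power of $a$ lies in $(\phi_n)+\nn\Lambda[\tau]$. Hence $\eta_n\otimes1$ is a nonzero torsion element in a localization of $\HH^2_I(M)_a$. So $\HH^2_I(M)_a$ is not torsion-free, and (c) fails.

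\smallskip
(a) $\Rightarrow$ (b), for $R_K$ regular. Write $V(IR_K)=Z_1\cup Z_2$, where $Z_1$ is the union of the components of codimension at most one and $\dim Z_2\le1$. Since $R_K$ is locally factorial, $Z_1$ is locally defined by one equation, so its complement is affine. After inverting a nonzero element of $A$, we therefore have
$$U:=\Spec R\setminus V(I)=\Spec R'\setminus V(I'),$$
where $\Spec R'$ is an affine open subset of $\Spec R$ and $I'\subset R'$ is an ideal with $\dim\,(R'/I')_K\le1$. This description persists under base change to $A'$, so we may assume that $A'=A$.

As in Corollary \ref{cor_surfaces}, it suffices to prove freeness in degrees $i\ge1$ when $\Gamma_I(M)=0$. The associated primes of $M$ then lie in $U$. With $M'=M\otimes_RR'$, we thus have inclusions $M\subset M'\subset\Gamma(U,M)$. They give an exact sequence
$$0\to M'/M\to\HH^1_I(M)\to\HH^1_{I'}(M')\to0,$$
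while $\HH^i_I(M)\simeq\HH^{i-1}(U,M)\simeq\HH^i_{I'}(M')$ for $i\ge2$. Apply Remark \ref{rem_tools}(ii) to $M'/M$ and Theorem \ref{thm_main} to $M'$.
\end{proof}

\begin{remark}
Regularity of $R_K$ cannot simply be dropped from (a) $\Rightarrow$ (b). Bhatt and Ma \cite[Theorem 1.3]{BM} exhibit a finitely generated $\ZZ$-algebra $R$ and a prime $J$ of height one such that $\HH^2_J(R)$ has $p$-torsion for every prime number $p$. For singular $R_K$, we do not know which ideals with components of height one satisfy (b).
\end{remark}

\section{Generic flatness for algebras with regular generic fiber}\label{sec_flat}

We now allow any ideal and take $M=R$. Two published theorems are used.
\begin{enumerate}[\rm (I)]
\item \cite[Theorem B]{CS}. Let $A$ be a Noetherian domain containing a field. In positive characteristic, assume that $A$ is regular on a nonempty open set. If $R$ is smooth over $A$, then all $\HH^i_I(R)$ become free after inverting one nonzero element of $A$.
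\item \cite[Theorem 1.2]{BBLSZ}. If $R$ is smooth over $\ZZ$, then each $\HH^i_I(R)$ has finitely many associated primes.
\end{enumerate}

Applying (I) modulo each prime number $p$ would require inverting an element that depends on $p$. The next lemma avoids this. It rests on the description of local cohomology by Frobenius powers, due to Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lem_frobenius}
Let $A\to R$ be a homomorphism of regular rings of characteristic $p>0$, and let $I\subset R$ be an ideal. If $\Ext^i_R(R/I,R)$ is flat over $A$, then so is $\HH^i_I(R)$.
\end{lemma}

\begin{proof}
Put $N=\Ext^i_R(R/I,R)$ and $N_q=\Ext^i_R(R/I^{[q]},R)$ for $q=p^e$. Since $\HH^i_I(R)=\varinjlim N_q$, it suffices to show that each $N_q$ is flat over $A$. The Frobenius map of $R$ is flat, so $N_q$ is the base change of $N$ along its $e$-th iterate.

Let $\PP$ be a prime in the support of $N_q$, let $\pp$ be its contraction to $A$, and let $a_1,\ldots,a_n$ be a regular system of parameters of $A_\pp$. This sequence is regular on $N_\PP$, because $N$ is flat over $A$. By flatness of Frobenius, $a_1^q,\ldots,a_n^q$ is regular on $(N_q)_\PP$. As this module is finitely generated over $R_\PP$, the sequence $a_1,\ldots,a_n$ is regular on it as well. Thus $\Tor_1^{A_\pp}(k(\pp),(N_q)_\PP)=0$, and the local criterion for flatness applies \cite[Theorem 22.3]{Mat}.
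\end{proof}

\begin{theorem}\label{thm_flat}
Let $A$ be a Noetherian domain and $R$ a finitely generated $A$-algebra with $R_K$ regular. Then $\HH^\bullet_I(R)$ is generically flat over $A$ for every ideal $I\subset R$. It is generically free if, in addition, $A$ contains a field and $R_K$ is smooth over $K$.
\end{theorem}

\begin{proof}
Since $R$ becomes flat after localizing $A$, base change will follow from Remark \ref{rem_tools}(iii) once flatness is known.

\smallskip
{\sc Step 1.} Write $R=R_0\otimes_{A_0}A$ and $I=I_0R$, where $A_0\subset A$ is a finitely generated subring and $R_0$ is a finitely generated $A_0$-algebra. By faithfully flat descent, the generic fiber of $R_0$ is regular, and it is smooth if $R_K$ is. Suppose that $\HH^\bullet_{I_0}(R_0)$ is generically flat, or generically free, over $A_0$, and let $a\in A_0$ be as in the definition. Then
$$\HH^i_I(R)_a=\HH^i_{I_0}(R_0\otimes_{A_0}A_a)\simeq\HH^i_{I_0}(R_0)\otimes_{A_0}A_a$$
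is flat, or free, over $A_a$.

This proves the last assertion in characteristic $p$, since (I) applies to a localization of $A_0$. If $A\supset\QQ$, then (I) applies directly to a localization of $A$. For the first assertion we may now assume that $A$ is a finitely generated $\ZZ$-algebra.

\smallskip
{\sc Step 2.} Let $A$ have characteristic $p>0$. After inverting a nonzero element, $A$ and $R$ are regular. Only finitely many of the modules $\Ext^i_R(R/I,R)$ are then nonzero, so after a further localization all of them are flat over $A$. Apply Lemma \ref{lem_frobenius}.

\smallskip
{\sc Step 3.} Let $A$ have characteristic zero, so that $R_K$ is smooth over $K$. After inverting one nonzero element of $A$, we may assume that, for all $i$:
\begin{enumerate}[\rm (a)]
\item $A$ is smooth over $\ZZ$ and $R$ is smooth over $A$;
\item $R/I$ and $\Ext^i_R(R/I,R)$ are flat over $A$;
\item $\HH^i_I(R)\otimes_\ZZ\QQ$ is flat over $A\otimes_\ZZ\QQ$, by (I);
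\item $\HH^i_I(R)$ is torsion-free over $\ZZ$, by (II).
\end{enumerate}
Fix $i$ and put $H=\HH^i_I(R)$. Let $p$ be a prime number that is not a unit in $A$. By (b), $p$ is a nonzerodivisor on $R/I$ and on all the $\Ext$ modules. Reducing a free resolution of $R/I$ modulo $p$, we find that
$$\Ext^i_{R/pR}\big(R/(I+pR),R/pR\big)\simeq\Ext^i_R(R/I,R)\otimes_AA/pA,$$
which is flat over $A/pA$. The rings $A/pA$ and $R/pR$ are regular by (a). So $\HH^i_I(R/pR)$ is flat over $A/pA$ by Lemma \ref{lem_frobenius}. By (d) this module is $H/pH$. Since $p$ is a nonzerodivisor on $A$ and on $H$, every $A/pA$-module $L$ satisfies
$$\Tor^A_j(H,L)\simeq\Tor^{A/pA}_j(H/pH,L)=0\qquad\text{for }j\ge1 .$$

By filtrations and direct limits, the same vanishing holds for every $A$-module $L$ that is torsion over $\ZZ$. By (c) it holds for every $A\otimes_\ZZ\QQ$-module. For arbitrary $L$, the map $L\to L\otimes_\ZZ\QQ$ has $\ZZ$-torsion kernel and cokernel. The long exact sequences then give $\Tor^A_1(H,L)=0$, so $H$ is flat.
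\end{proof}

\section{Specialization}\label{sec_special}

We close with the consequence for Hilbert functions, over a reduced base as in \cite{CCS}. No positivity is required of the grading.

\begin{corollary}\label{cor_special}
Let $A$ be a reduced Noetherian ring. Let $R$ be a finitely generated $A$-algebra graded by an Abelian group $G$, with $A$ in degree zero. Let $I\subset R$ be a homogeneous ideal and $M$ a finitely generated graded $R$-module. Assume that each minimal prime $\qq$ of $A$ satisfies
$$\dim\,(M/IM)\otimes_Ak(\qq)\le1\qquad\text{or}\qquad\dim M\otimes_Ak(\qq)\le2 .$$
Then there is $a\in A$, lying in no minimal prime, such that for all $i\ge0$ and $\nu\in G$:
\begin{enumerate}[\rm (i)]
\item $[\HH^i_I(M)_a]_\nu$ is a projective $A_a$-module;
\item $\HH^i_I(M)\otimes_AL\to\HH^i_I(M\otimes_AL)$ is an isomorphism for every $A_a$-module $L$;
\item the function $\pp\mapsto\dim_{k(\pp)}\big[\HH^i_I(M\otimes_Ak(\pp))\big]_\nu\in\ZZ\cup\{\infty\}$ is locally constant on the dense open set $D(a)$.
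\end{enumerate}
\end{corollary}

\begin{proof}
After inverting an element that lies in no minimal prime, $A$ is a finite product of domains. Apply Theorem \ref{thm_main} or Corollary \ref{cor_surfaces} to each factor. This gives (ii), and it gives (i) because each graded component is a direct summand. A projective module over a domain has the same rank at all primes, so (iii) follows.
\end{proof}

\begin{remark}
In the bigraded setting of \cite[Theorem C]{CCS}, the open set depends on the chosen strand. Corollary \ref{cor_special} gives one open set for all bidegrees when the generic fibers of $M/\mm M$ have dimension at most one, where $\mm$ is the ideal of support. Lemma \ref{lem_katzman} shows that this fails in dimension two.

Over a domain, \cite[Theorem B(IV)]{CCS} also shows that each graded component is free when the grading is positive and $I$ is the irrelevant ideal. In the wider setting above we obtain freeness of the whole module, but only projectivity of its components of finite rank.
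\end{remark}

\end{document}
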